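# The Complexity of Counting Database Repairs for Queries with Self-Joins

Claude

*Autonomous unpublished manuscript*

## Abstract

A repair of a database that violates a set $\Sigma$ of functional dependencies is a maximal subset that satisfies $\Sigma$. For a Boolean query $Q$, the problem $\#\mathrm{Repairs}(\Sigma,Q)$ asks how many repairs of a given database satisfy $Q$. Maslowski and Wijsen (JCSS 2013, ICDT 2014) classified this problem for primary keys and conjunctive queries, provided that the query has no self-joins or that every key is a single attribute. Calautti, Livshits, Pieris, and Schneider (PODS 2022) extended the self-join-free case to all functional dependencies. The classification of queries with self-joins has remained open, even for primary keys.

We complete the classification. For every set of functional dependencies and every union of conjunctive queries, $\#\mathrm{Repairs}(\Sigma,Q)$ is solvable in polynomial time or is $\#\mathrm{P}$-complete, and the criterion is decidable.

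The proof expands the negated query into functions that forbid small connected patterns. Two difficulties arise. The lower bound must work under the uniform distribution on repairs, so individual facts cannot be given weights. The algorithm must follow chains of key dependencies, and it must stop after a number of steps that does not depend on the database.

## 1 Introduction

Databases assembled from several sources often violate their integrity constraints. Arenas, Bertossi, and Chomicki [2] proposed to answer queries on such a database by considering all of its *repairs*. For functional dependencies (FDs), these are the maximal consistent subsets. Asking that a query hold in every repair is a demanding requirement, and the proportion of repairs in which it holds is more informative. This leads to the following problem, one for each set $\Sigma$ of FDs and each Boolean query $Q$.

> $\#\mathrm{Repairs}(\Sigma,Q)$
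>
> **Input:** A database $\mathbf{db}$
>
> **Output:** The number of repairs of $\mathbf{db}$ with respect to $\Sigma$ that satisfy $Q$

Dichotomies between $\mathrm{FP}$ and $\#\mathrm{P}$-completeness are known in the following cases, where CQ stands for conjunctive query.

| Constraints | Queries | Reference |
|---|---|---|
| primary keys | self-join-free CQs | Maslowski and Wijsen [11] |
| single-attribute primary keys | all CQs | Maslowski and Wijsen [12] |
| all FDs | none (count all repairs) | Livshits, Kimelfeld, and Wijsen [10] |
| all FDs | self-join-free CQs | Calautti, Livshits, Pieris, and Schneider [3] |

Calautti et al. record that CQs with self-joins under arbitrary primary keys are unclassified. The extension of their own dichotomy to self-joins is the first open problem in [3, Section 7 of the extended version].

**Complexity Theoretic Challenges.** The closest classification that allows arbitrary self-joins is that of Dalvi and Suciu [8] for unions of conjunctive queries (UCQs) on tuple-independent probabilistic databases. However, hardness on probabilistic databases does not transfer to repairs. With keys underlined, the query $\exists x,y\;R(\underline x,y)\wedge S(\underline y)$ is $\#\mathrm{P}$-hard on block-independent-disjoint databases [7], while its repairs can be counted in polynomial time [11]. A reduction to repair counting has less freedom in three respects:

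- Relations without constraints are not random at all.
- Under primary keys, a repair retains some fact for every key value that occurs.
- The facts sharing a key value are equally likely.

### 1.1 Our Results

We classify all pairs consisting of a finite set $\Sigma$ of FDs and a UCQ $Q$. Queries may contain constants and self-joins, and there is no restriction on arities or keys. Hardness refers to polynomial-time Turing reductions.

Our criterion is called *safety* and is stated in Definition 6.3. Apart from a trivial case, it has two parts. First, up to equivalence, the left-hand sides of the FDs of each relation must form a chain. Second, a query derived from $\Sigma$ and $Q$ must have no *obstruction*. Roughly, an obstruction is a connected family of minimal matches of forbidden patterns whose keys have no element in common.

**Theorem 1.1 (Main Theorem, Upper Bound).** *If $(\Sigma,Q)$ is safe, then $\#\mathrm{Repairs}(\Sigma,Q)$ is in $\mathrm{FP}$.*

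**Theorem 1.2 (Main Theorem, Lower Bound).** *If $(\Sigma,Q)$ is not safe, then $\#\mathrm{Repairs}(\Sigma,Q)$ is $\#\mathrm{P}$-complete.*

We also prove that safety is decidable. This settles both questions above.

**Corollary 1.3 (Effective Dichotomy).** *For every finite set $\Sigma$ of FDs and every UCQ $Q$, the problem $\#\mathrm{Repairs}(\Sigma,Q)$ is in $\mathrm{FP}$ or is $\#\mathrm{P}$-complete. There is an algorithm that, given $\Sigma$ and $Q$, names an alternative that holds.*

The corollary extends to non-Boolean queries whose answer tuple is part of the input. Up to renaming, substituting the tuple produces only finitely many Boolean queries.

### 1.2 Technical Overview

We work with an intermediate weighted problem. Some relations are deterministic, and the facts of the others are grouped by key into blocks, from each of which at most one fact is chosen. For a suitable query $Q_\Sigma$, we prove
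$$\#\mathrm{UniformWorlds}(Q_\Sigma)\ \le\ \#\mathrm{Repairs}(\Sigma,Q)\ \le\ \#\mathrm{Worlds}(Q_\Sigma).$$
The right-hand problem allows arbitrary weights. In the left-hand problem, all facts have weight $1$. We then show that the right-hand problem is tractable or the left-hand problem is hard.

Relative to a finite set of constants, we expand the negated query into terms that forbid connected patterns. Each term that does not cancel can be isolated by adding fixed instances to the input. This is a form of the complexity monotonicity principle of Curticapean, Dell, and Marx [6] and Chen and Mengel [4]. The use of inversion, cancellation, and separators for UCQs is due to Dalvi and Suciu [8]. We do not use their dichotomy itself.

For the lower bound, we unfold an obstruction into a long gadget with correlated ends. Related path gadgets and unfoldings appear in [8, 9] and in the work of Amarilli and Ceylan [1]. Our correlation lemma adapts the connectivity lemma of Kenig and Suciu [9] to a setting with one variable per block. We then replace each edge of a bipartite graph by $m$ parallel gadgets and arrange that an isolated vertex contributes zero. A coefficient of the result, viewed as a function of $m$, counts perfect matchings.

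For the upper bound, we branch on the blocks whose keys consist of constants. The chosen values become new constants, which creates further such blocks, so this process need not end. We stop after a fixed number of rounds and track the history of every remaining pattern. Unless there is an obstruction, the database has by then split into parts that each have a new common key element.

### 1.3 Conclusion and Future Work

The data complexity of exactly counting repairs is now classified for FDs and UCQs. We have optimised neither the exponent of the algorithm nor the procedure that decides safety. For self-join-free CQs the criterion can be tested in polynomial time [3], and we leave the complexity of the general test open. A further direction is to allow denial constraints in place of FDs.

### 1.4 Organisation of the Paper

Section 2 fixes notation. Section 3 develops the expansion and defines obstructions. Sections 4 and 5 contain the lower and upper bounds for the intermediate problem, and Section 6 transfers them to repairs.

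## 2 Preliminaries

An *instance*, or database, is a finite set of facts over a finite relational schema. We write $\operatorname{dom}(I)$ for the set of elements of $I$. A UCQ is a finite disjunction of existentially closed conjunctions of atoms, possibly with constants.

### 2.1 Functional Dependencies and Cited Results

An FD $R:X\to Y$ requires that $R$-facts agreeing on the attributes $X$ also agree on $Y$. A set of FDs is a *chain set* if it is equivalent to one in which the left-hand sides for each relation are totally ordered by inclusion. This property is decidable [10]. We use the following three results.

**Theorem 2.1 ([10]).** *If a set of FDs on one relation is not a chain set, then counting all repairs of a given database is $\#\mathrm{P}$-hard.*

**Theorem 2.2 ([13]).** *Counting the perfect matchings of a bipartite graph is $\#\mathrm{P}$-hard.*

**Theorem 2.3 ([5]).** *Given $k$ and a monadic second-order sentence, it is decidable whether the sentence holds in some finite labelled graph of treewidth at most $k$.*

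### 2.2 Choice Schemas and Worlds

In a *choice schema*, each relation symbol is either *deterministic* or *keyed*. A keyed symbol has a designated set of key positions. The *block* of a keyed fact is the pair consisting of its symbol and its key tuple. A set of facts *meets* a block if it contains a fact with that block, and the blocks of an instance are those that it meets. An instance is *consistent* if no two of its facts have the same block.

Let $D^\circ$ denote the set of deterministic facts of $D$. A *world* of $D$ is a consistent $I$ with $D^\circ\subseteq I\subseteq D$. A *weighting* $w$ gives a rational weight to each keyed fact and a rational *null weight* to each block of $D$. We put
$$w(I)=\prod_{f\in I\setminus D^\circ}w(f)\prod_{b\text{ not met by }I}w(b).$$
The weighting is *uniform* if all facts have weight $1$ and all null weights are non-negative integers given in unary.

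Until Section 6, fix a UCQ $Q$ over a choice schema. Let $q\ge1$ bound the number of atoms in each disjunct, and let $r\ge1$ bound the length of each key. For every instance $I$, consistent or not, set $F(I)=0$ if $I\models Q$ and $F(I)=1$ otherwise.

> $\#\mathrm{Worlds}(Q)$
>
> **Input:** An instance $D$ and a weighting $w$
>
> **Output:** $\sum_I w(I)F(I)$, summed over the worlds of $D$

The restriction to uniform weightings is $\#\mathrm{UniformWorlds}(Q)$.

### 2.3 Homomorphisms and Pieces

The letter $C$ always denotes a finite set of elements containing the constants of $Q$. We write $I\to_C J$ if there is a homomorphism from $I$ to $J$ that fixes $C$ pointwise. It may send other elements into $C$. The *sum* $I\oplus_C J$ is the union of $I$ with a copy of $J$ in which all elements outside $C$ are fresh. We omit the subscript when it is clear.

Call two facts adjacent if they share an element outside $C$. This defines the *$C$-components* of an instance. A *$C$-piece* is an instance with exactly one $C$-component. An instance is *small* if it has at most $q$ facts.

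A keyed fact, or its block, is *$C$-anchored* if all its key elements lie in $C$. An instance is *$C$-free* if it has no $C$-anchored fact. The sum of a consistent instance and a consistent $C$-free instance is consistent.

Write $I\preceq_C J$ if every small $C$-piece contained in $I$ maps to $J$ over $C$. Equivalently, every small instance that maps to $I$ over $C$ also maps to $J$ over $C$. Let $\equiv_C$ be the associated equivalence relation. A function is *$C$-invariant* if it is constant on the classes of $\equiv_C$. The definitions give the following facts.

**Observation 2.4.** *The classes of $\equiv_C$ form a finite semilattice with join $\oplus_C$. Every instance has an equivalent subinstance of size computably bounded in terms of the schema, $q$, and $|C|$. The function $F$ is $C$-invariant. A $C$-invariant function is $C'$-invariant whenever $C\subseteq C'$.*

For the size bound, retain one image of each isomorphism type of small instance that maps to $I$.

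## 3 A Basis of Avoidance Functions

Let $\mathcal P(C)$ be the finite set of small, consistent, $C$-free $C$-pieces, up to isomorphism over $C$. For $p\in\mathcal P(C)$ and a $C$-invariant function $G$, define
$$(E_pG)(I)=G(I\oplus_C p).$$
These operators commute and preserve $C$-invariance.

A *signing over $C$* is a pair $\sigma=(\sigma^+,\sigma^-)$ of disjoint subsets of $\mathcal P(C)$. It is *total* if their union is $\mathcal P(C)$. Define
$$\Pi_\sigma=\prod_{p\in\sigma^+}E_p\prod_{p\in\sigma^-}(1-E_p).$$
The *avoidance function* of $\sigma$ is given by $\chi_\sigma(I)=0$ if $p\to_C I$ for some $p\in\sigma^-$, and $\chi_\sigma(I)=1$ otherwise. Thus $I\to_C J$ implies $\chi_\sigma(I)\ge\chi_\sigma(J)$.

**Lemma 3.1.** *Let $G$ be $C$-invariant.*

1. *If $\chi_\sigma(I)=0$, then $\Pi_\sigma G(I)=0$.*
2. *If every small $C$-piece contained in $K$ belongs to $\sigma^+$, then $\Pi_\sigma G(I\oplus K)=\Pi_\sigma G(I)$.*
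3. *For every $\mathcal S\subseteq\mathcal P(C)$ we have $G=\sum_\sigma\Pi_\sigma G$, where the sum is over the signings with $\sigma^+\cup\sigma^-=\mathcal S$.*

*Proof.* If $p\to_C I$, then $I\oplus p\equiv_C I$, so every function in the image of $1-E_p$ vanishes at $I$. This proves the first claim. For the second, observe that $K\preceq_C\bigoplus_{p\in\sigma^+}p$, and that every term of $\Pi_\sigma$ adds this sum. For the third, expand $\prod_{p\in\mathcal S}(E_p+(1-E_p))$. ∎

We say that $\sigma$ *survives* if $\Pi_\sigma F(Y)\ne0$ for some consistent instance $Y$.

**Lemma 3.2.** *Let $\sigma$ be total, and let $Y$ witness its survival. For every consistent $C$-free instance $I$,*
$$\Pi_\sigma F(Y\oplus I)=\chi_\sigma(I)\cdot\Pi_\sigma F(Y).\tag{1}$$
*Moreover, $\chi_\sigma(I)=0$ if and only if $I$ contains a small $C$-piece belonging to $\sigma^-$.*

*Proof.* If $I$ contains such a piece, both sides of (1) vanish. Otherwise all small pieces of $I$ belong to $\sigma^+$, so the left-hand side equals $\Pi_\sigma F(Y)\ne0$. Lemma 3.1(1) then gives $\chi_\sigma(I)=1$. ∎

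**Lemma 3.3 (Isolation).** *Fix a total surviving signing $\sigma$ and an integer $c$. Suppose we are given a $C$-free instance $K$ whose blocks are divided into $c$ classes. Give each class one indeterminate as the weight of all its facts and another as its null weight. The polynomial $\sum_I w(I)\chi_\sigma(I)$, summed over the worlds of $K$, is computable in polynomial time with an oracle for $\#\mathrm{UniformWorlds}(Q)$.*

*Proof.* By (1), $\chi_\sigma(I)$ is a fixed linear combination of values $F(I\oplus Y\oplus\Theta)$, where $\Theta$ is a sum of members of $\mathcal P(C)$. The added instance $Y\oplus\Theta$ is consistent and shares no block with $K$. Null weight $0$ on its blocks forces all its facts to be present. Hence the oracle evaluates our polynomial at every uniform weighting.

Interpolate over the null weights in $\{0,\dots,|K|\}^c$. The polynomial is homogeneous of known degree in the two variables of each class, so this determines it. ∎

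### Obstructions

A signing $\sigma$ *covers* a $C$-free instance $K$ if every small consistent $C$-piece contained in $K$ belongs to $\sigma^+\cup\sigma^-$. A *clause* of $K$ is an inclusion-minimal consistent set $N$ of keyed facts of $K$ such that $\chi_\sigma(K^\circ\cup N)=0$.

Two clauses are adjacent if they meet a common block. A *separator* of a family of clauses is an element outside $C$ that occurs in the key of every fact of every clause in the family.

**Definition 3.4.** An *obstruction over $C$* consists of a surviving signing $\sigma$, a $C$-free instance $K$ covered by $\sigma$, and a non-empty connected family of non-empty clauses of $K$ that has no separator.

For example, let $Q$ be the existential closure of $R(\underline{x,y},z)\wedge R(\underline{y,u},z)$. Take $C=\emptyset$ and the total signing whose negative pieces are those satisfying $Q$. It survives, with $Y=\emptyset$. The facts $R(\underline{a,b},0)$, $R(\underline{b,c},0)$, and $R(\underline{c,d},0)$ form two adjacent clauses without a separator.

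**Observation 3.5.** *The signing of an obstruction may be taken to be total.*

*Proof.* Apply Lemma 3.1(3) to $\Pi_\sigma F$ and the undecided pieces. Some total extension $\sigma'$ survives. If $I\subseteq K$ is consistent and $\chi_\sigma(I)=1$, then all its small pieces belong to $\sigma^+$, so $\chi_{\sigma'}(I)=1$ by Lemma 3.2. Since $\chi_{\sigma'}\le\chi_\sigma$, the clauses of $K$ are unchanged. ∎

## 4 Obstructions Imply Hardness

**Theorem 4.1.** *If $Q$ has an obstruction, then $\#\mathrm{UniformWorlds}(Q)$ is $\#\mathrm{P}$-hard.*

Fix an obstruction over $C$ with total signing $\sigma$ and instance $K$, and write $\chi=\chi_\sigma$.

### 4.1 A Long Gadget with Correlated Ends

**Lemma 4.2.** *There are a $C$-free instance $H$ and blocks $s,t$, both met by one connected family of clauses of $H$, with the following property. If $U$ and $V$ are the sets of key elements of $s$ and $t$ outside $C$, then no $C$-piece of $H$ with at most $2q$ facts contains elements of both $U$ and $V$.*

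*Proof.* Choose a closed walk
$$b_0,N_1,b_1,\dots,N_h,b_h=b_0$$
through all blocks met by the obstructing family, where the clause $N_i$ meets $b_{i-1}$ and $b_i$. Continue it periodically to length $d=(2q+1)h+1$. By Lemma 3.2, there is a small piece $\beta_i\subseteq K^\circ\cup N_i$ with $\chi(\beta_i)=0$. By minimality, its keyed part is $N_i$.

Take copies of $\beta_1,\dots,\beta_d$ that are disjoint outside $C$. For $1\le i<d$, identify the two copies of each key element of $b_i$ in the $i$th and $(i+1)$st pieces. Let $H$ be the result.

The natural map $H\to_C K$ is injective on each copy and sends no element outside $C$ into $C$. Hence $H$ is $C$-free. The copy of $N_i$, together with $H^\circ$, contains a copy of $\beta_i$. A proper subset of it, together with $H^\circ$, maps to $K^\circ\cup N'$ for some $N'\subsetneq N_i$. So the copy of $N_i$ is a clause of $H$. Consecutive copies meet a common block.

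Let $s$ be the copy of $b_0$ in the first piece, and let $t$ be the copy of $b_d$ in the last. Since there is no separator, each element outside $C$ is absent from the key of at least one among any $h$ consecutive blocks of the walk. Each element of $H$ outside $C$ therefore lies in at most $h$ consecutive copies. A piece with at most $2q$ facts joining $U$ to $V$ would imply $d-1\le(2q+1)(h-1)$, which is false. ∎

Introduce a variable $x_b$ for each block of $H$. For a consistent $I\subseteq H$, let $x^I$ be the product of the variables of the blocks it meets. Put
$$P=\sum_{I\text{ world of }H}\chi(I)\,x^I.$$
Since $H$ has a non-empty clause, $\chi(H^\circ)=1$. Thus $P$ has constant term $1$.

**Lemma 4.3.** $P\cdot P|_{x_s=x_t=0}\ne P|_{x_s=0}\cdot P|_{x_t=0}$.

*Proof.* Suppose equality holds. Then no irreducible factor of $P$ involves both $x_s$ and $x_t$. Since $P$ has degree at most one in each variable, its irreducible factors have disjoint sets of variables. We can therefore partition the blocks into $\mathcal B'\ni s$ and $\mathcal B''\ni t$ so that $P$ is the product of a polynomial in the variables of $\mathcal B'$ and one in the variables of $\mathcal B''$.

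Let $n(B)$ count the worlds with $\chi=1$ that meet exactly the blocks in $B$. Comparing coefficients gives
$$n(B)=n(B\cap\mathcal B')\,n(B\cap\mathcal B'').$$
By connectivity, some clause $N$ meets both sides of the partition. Let $B$ be its set of blocks. Restriction to the two sides injects the worlds counted on the left into the pairs counted on the right. The two parts of $N$ give a pair counted on the right, by minimality, and this pair is not in the image. This is a contradiction. ∎

### 4.2 Vertex Gadgets

Let $H_U$ be the union of all small $C$-pieces of $H$ that contain an element of $U$, and define $H_V$ likewise. By Lemma 4.2, they share no element outside $C$. Call a keyed fact of $H$ *inner* if all its elements lie in $C\cup U$, or all lie in $C\cup V$. Let $H^-$ be $H$ without its inner facts.

Introduce a variable $y_X$ for each non-empty consistent set $X$ of keyed facts of $H_U\cap H^-$. Introduce variables $z_X$ for $H_V\cap H^-$ in the same way, and put $y_\emptyset=z_\emptyset=1$. Define
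$$M=\sum_{I\text{ world of }H^-}\chi(I)\,x^I\,y_{(I\cap H_U)\setminus H^\circ}\,z_{(I\cap H_V)\setminus H^\circ}.$$
Its constant term with respect to $x$ is $1$, so $L=\log M$ is a well-defined element of $\mathbb Q[y,z][[x]]$.

A *left context* is a pair $(Y,B)$ satisfying two conditions.

- $Y$ is a consistent $C$-free instance with $H_U^\circ\subseteq Y$ and $Y^\circ\to_{C\cup U}H_U^\circ$.
- $B$ is a set of $(C\cup U)$-anchored blocks that includes all such blocks met by $Y$.

It defines a linear functional $\lambda_{Y,B}$ on $\mathbb Q[y]$. Given a monomial $y_{X_1}\cdots y_{X_k}$, possibly with repetitions, form the following sum over $C\cup U$:
$$J=Y\oplus(H_U^\circ\cup X_1)\oplus\dots\oplus(H_U^\circ\cup X_k).\tag{2}$$
The value on the monomial is $\chi(J)$ if $J$ is consistent and no $X_i$ meets a block of $B$. Otherwise it is $0$.

Let $\Lambda_U$ be the span of these functionals. Define right contexts and the space $\Lambda_V$ of functionals on $\mathbb Q[z]$ symmetrically. Functionals act coefficientwise on series in $x$.

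We claim that
$$\lambda\in\Lambda_U\quad\Longrightarrow\quad\lambda(y_X\,\cdot\,)\in\Lambda_U.\tag{3}$$
Indeed, $\lambda_{Y,B}(y_X\,\cdot\,)$ is zero if $X$ meets a block of $B$. Otherwise it is the functional of the context obtained by adding $H_U^\circ\cup X$ to $Y$ as in (2), and adding the $(C\cup U)$-anchored blocks of $X$ to $B$. Here we use that $X$ has no inner facts, so two summands meeting the same block make (2) inconsistent.

A functional is *elementary* if, for some context $(Y,B)$ with $\chi(Y)=1$, it has one of the following forms:

- **Type I:** $\lambda_{Y,B}-\lambda_{Y\setminus\{f\},B}$, where $f$ is a keyed fact of $Y$.
- **Type II:** $\lambda_{Y,B}-\lambda_{Y,B\cup\{b\}}$, where $b\notin B$ is a $(C\cup U)$-anchored block of $H^-$.

**Lemma 4.4.** *The elementary functionals span $\{\lambda\in\Lambda_U:\lambda(1)=0\}$. The same holds for $\Lambda_V$.*

*Proof.* We have $\lambda_{Y,B}(1)=\chi(Y)$, so elementary functionals vanish at $1$. If $\chi(Y)=0$, then $\lambda_{Y,B}=0$.

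Otherwise, remove the keyed facts of $Y$ one at a time, and then the members of $B$. Each step changes the functional by zero or, up to sign, by an elementary functional. The process ends at $\lambda_{Y^\circ,\emptyset}$. By homomorphic equivalence, this equals $\lambda_*:=\lambda_{H_U^\circ,\emptyset}$. Since $\lambda_*(1)=1$, the claim follows. ∎

**Lemma 4.5.** *There are elementary $\lambda\in\Lambda_U$ and $\rho\in\Lambda_V$ with $(\lambda\otimes\rho)(L)\ne0$.*

*Proof.* Suppose not. Let $\rho_*$ be the right-hand analogue of $\lambda_*$, and put
$$L'=(\mathrm{id}\otimes\rho_*)(L),\qquad L''=(\lambda_*\otimes\mathrm{id})(L)-(\lambda_*\otimes\rho_*)(L).$$
The series $\Delta=L-L'-L''$ is annihilated by $\lambda\otimes\rho$ whenever each factor is elementary or starred. By Lemma 4.4, it is annihilated by all of $\Lambda_U\otimes\Lambda_V$. By (3) and its right-hand analogue, so is every multiple of $\Delta$. Since $M=e^{L'}e^{L''}e^\Delta$, we obtain
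$$(\lambda\otimes\rho)(M)=\lambda(e^{L'})\,\rho(e^{L''})\tag{4}$$
for all $\lambda\in\Lambda_U$ and $\rho\in\Lambda_V$. By linearity, (4) also holds for combinations of functionals with coefficients in $\mathbb Q[x]$.

Let $X$ range over the consistent sets of inner facts of $H_U$, and let $B(X)$ be the set of blocks of $X$. Define
$$\lambda^1=\sum_Xx^X\lambda_{H_U^\circ\cup X,\,B(X)},\qquad
\lambda^0=\sum_{X:\,s\notin B(X)}x^X\lambda_{H_U^\circ\cup X,\,B(X)\cup\{s\}}.$$
Define $\rho^1,\rho^0$ similarly, using $t$. For a world $I$ of $H$, Lemma 3.2 gives
$$\chi(I)=\chi(I\cap H^-)\,\chi(I\cap H_U)\,\chi(I\cap H_V).$$
The extra copy of $H_U^\circ$ in (2) does not affect $\chi$. Hence, for $(i,j)=(1,1),(0,1),(1,0),(0,0)$, the values $(\lambda^i\otimes\rho^j)(M)$ are respectively
$$P,\qquad P|_{x_s=0},\qquad P|_{x_t=0},\qquad P|_{x_s=x_t=0}.$$
Equation (4) now contradicts Lemma 4.3. ∎

### 4.3 The Reduction

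*Proof of Theorem 4.1.* Fix $\lambda,\rho$ as in Lemma 4.5, with underlying contexts $(Y,B)$ and $(Y',B')$, and put $\gamma=(\lambda\otimes\rho)(L)$. These objects do not depend on the input.

Let $\mathcal G$ be a bipartite graph with $n$ vertices on each side and no isolated vertices. For $m\ge1$, construct a $C$-free instance $K_m$ as follows.

- Each left vertex $u$ receives a copy of $Y$, with $U$ renamed to $U_u$.
- Each right vertex $v$ receives a copy of $Y'$, with $V$ renamed to $V_v$.
- Each edge $uv$ receives $m$ *arms*. An arm is a copy of $H^-$ without the facts whose blocks are in $B\cup B'$, in which $U,V$ are renamed to $U_u,V_v$.

All other elements outside $C$ are private to their copy. A keyed fact in an arm has the weight $x_b$ of its original block, and its block has null weight $1$. A keyed fact in a context has weight $1$, and its block has null weight $0$.

We make one exception at each vertex. For type I, the block of $f$ has null weight $-1$. For type II, the copy of $b$ has null weight $0$. Arms and contexts share no blocks, so there are boundedly many classes of blocks. Lemma 3.3 therefore computes the polynomial
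$$Z_m(x)=\sum_{I\text{ world of }K_m}w(I)\chi(I).$$

Consider a small piece of $K_m$. If it avoids all sets $U_u$ and $V_v$, it lies in one arm or one context. Suppose it contains an element of $U_u$. Then each of its $(C\cup U_u)$-components lies in the context at $u$ or in the copy of $H_U$ in an arm at $u$. Indeed, a component could leave an arm only through some $V_v$, and $H_U$ contains no element of $V$. The same holds on the right.

By Lemma 3.2, choices in the individual arms and contexts form a world with $\chi=1$ exactly when each arm has $\chi=1$ and, at each vertex, the instance (2) is consistent and has $\chi=1$. The exceptional null weights produce the differences defining $\lambda$ and $\rho$.

Give each vertex its own copy of the variables $y$ or $z$, and let $\Phi$ apply $\lambda$ at every left vertex and $\rho$ at every right vertex. Writing $M_e,L_e$ for the copies of $M,L$ on the edge $e$, we have shown that
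$$Z_m=\Phi\Big(\prod_eM_e^m\Big)
=\sum_{k\in\mathbb N^{E(\mathcal G)}}\frac{m^{|k|}}{\prod_ek_e!}\,\Phi\Big(\prod_eL_e^{k_e}\Big),\tag{5}$$
where $|k|=\sum_ek_e$. Since $\lambda(1)=\rho(1)=0$, a term vanishes unless the support of $k$ covers every vertex. The remaining terms with $|k|=n$ correspond to the perfect matchings, and each equals $m^n\gamma^n$.

Let $c\,x^\alpha$ be the non-zero term of $\gamma$ with lexicographically least exponent. As $L$ has no constant term in $x$, the coefficient of $x^{n\alpha}$ in (5) is a polynomial in $m$ of degree at most $n|\alpha|$. Its coefficient of $m^n$ is $c^n$ times the number of perfect matchings of $\mathcal G$. Interpolation over $m=1,\dots,n|\alpha|+1$ recovers this number, and Theorem 2.2 concludes the proof. ∎

## 5 Counting in the Absence of Obstructions

**Theorem 5.1.** *There is an integer $\kappa(Q)$, computable from $Q$ and its schema, with the following property. If $Q$ has no obstruction over a set of size at most $\kappa(Q)$, then $\#\mathrm{Worlds}(Q)$ is solvable in polynomial time.*

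The algorithm is recursive. A call receives $(D,w,A,S)$, where $A$ is a consistent instance meeting no block of $D$, and $S$ is a set of elements occurring in the key of every block of $D$. It returns
$$Z(D,w,A)=\sum_{I\text{ world of }D}w(I)\,F(I\cup A).$$
Initially $A=S=\emptyset$. If $D$ has no blocks, we evaluate directly.

Each recursive call will enlarge $S$, so the depth is at most $r$. The size of the new $A$ will be computably bounded in terms of the size of the old one. Consequently, every quantity called *bounded* below has a bound computable from $Q$ and the schema. We take $\kappa(Q)$ to be the resulting bound on the sets $C_j$ in all calls.

### 5.1 Branching

Define $g(r+1)=0$ and $g(t)=q+r\,g(t+1)$ for $t=r,\dots,0$. Put $T=g(0)$. Start with
$$C_0=\operatorname{const}(Q)\cup\operatorname{dom}(A)\cup S,\qquad D_0=D,\qquad G_0(I)=F(I\cup A).$$
For $j=0,\dots,T$, perform the following steps.

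1. Let $\mathcal P_j=\{p\in\mathcal P(C_j):p\to_{C_j}D\}$. Branch over the signings $\sigma_j$ that partition $\mathcal P_j$. Set $F_j=\Pi_{\sigma_j}G_j$ and $\chi_j=\chi_{\sigma_j}$.
2. Find a world $Y_j$ of $D_j$ with $F_j(Y_j)\ne0$. If there is none, discard the branch.
3. If $j<T$, branch over the consistent sets $A_j$ of $C_j$-anchored facts of $D_j$. The weight of this choice is the product of its fact weights and the null weights of the $C_j$-anchored blocks of $D_j$ that it misses. Obtain $D_{j+1}$ by deleting all $C_j$-anchored facts from $D_j$, and set
$$C_{j+1}=C_j\cup\operatorname{dom}(A_j),\qquad G_{j+1}(I)=F_j(I\cup A_j).$$

There are boundedly many $C_j$-anchored blocks. Hence the sets $C_j$ have bounded size and there are polynomially many branches. The functions $G_j$ and $F_j$ are $C_j$-invariant. By Observation 2.4, step 2 only needs to inspect worlds with boundedly many keyed facts.

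By Lemma 3.1(3), $Z(D,w,A)$ is the weighted sum, over the remaining branches, of
$$\sum_{I\text{ world of }D_T}w(I)F_T(I).\tag{6}$$
Fix one such branch for the rest of the section.

Expanding the operators shows inductively that $G_j$ and $F_j$ are signed sums of boundedly many functions
$$I\longmapsto F(I\oplus_{C_j}\Theta).\tag{7}$$
Here $\Theta$ is consistent and has bounded size, and its $C_j$-anchored facts belong to $A\cup A_0\cup\dots\cup A_{j-1}$. In particular, $Y_j\oplus_{C_j}\Theta$ is consistent. Since $\Pi_{\sigma_j}G_j(Y_j)\ne0$, **every $\sigma_j$ survives**.

### 5.2 Tracking the Relevant Pieces

We next identify the pieces on which $F_T$ depends. To relate them to clauses at earlier stages, we collect the instances added by later stages into auxiliary databases. Define, downwards from $D_T^+=D_T$,
$$D_j^*=D_j^+\oplus_{C_j}Y_j,\qquad
D_{j-1}^+=A_{j-1}\cup\Big(D_j^*\oplus_{C_j}\bigoplus_{p\in\mathcal P_j}p\Big).$$
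The last sum is also over $C_j$, and all copies use globally fresh elements. By downward induction, $D^\circ\subseteq D_j^+\subseteq D_j^*$ and $D_j^*\to_{C_j}D$. For $j\ge1$, the instance $D_j^*$ is $C_{j-1}$-free.

Let $K_j$ be $D_j^+$ without its $C_j$-anchored facts. The signing $\sigma_j$ covers $K_j$, because $K_j\to_{C_j}D$. Clauses of $K_j$ always refer to $\sigma_j$.

Define families of small consistent $C_j$-pieces as follows.

- $\mathcal L_0^*$ consists of all small consistent $C_0$-pieces contained in $D_0^*$.
- For $j\ge1$, $\mathcal L_j^*$ consists of those $C_j$-components of members of $\mathcal L_{j-1}$ that are contained in $D_j^*$.
- $\mathcal L_j$ consists of the $\beta\in\mathcal L_j^*$ contained in $D_j^+$ such that either $\beta$ has a $C_j$-anchored fact, or $\chi_j(\beta)=0$ and the keyed part of $\beta$ is a clause of $K_j$.

All these objects are computable in polynomial time.

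We say that a family $\mathcal L$ *controls $F_j$ on $K$* if $F_j(J)=F_j(I)$ for every world $I$ of $K$ and every instance $J$, not necessarily consistent, satisfying
$$J\to_{C_j}I,\qquad D^\circ\to_{C_j}J,\qquad
\beta\to_{C_j}J\ \text{ for all }\beta\in\mathcal L\text{ with }\beta\subseteq I.\tag{8}$$

**Lemma 5.2.** *For every $j$, the family $\mathcal L_j^*$ controls $F_j$ on $D_j^*$, and $\mathcal L_j$ controls $F_j$ on $D_j^+$.*

*Proof.* For $\mathcal L_0^*$, condition (8) implies $J\equiv_{C_0}I$, which proves the first assertion for $j=0$. We alternate two induction steps. All sums and homomorphisms below are over $C_j$.

*From $\mathcal L_{j-1}$ to $\mathcal L_j^*$.* Let $I$ be a world of $D_j^*$, and let $J$ satisfy (8) for $\mathcal L_j^*$. Let $\Theta$ be a union of some of the copies of members of $\mathcal P_j$ in $D_{j-1}^+$. Put
$$I'=I\cup\Theta\cup A_{j-1}\cup(D_{j-1}^+)^\circ,\qquad J'=(J\oplus\Theta)\cup A_{j-1}.$$
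Then $I'$ is a world of $D_{j-1}^+$, and $D^\circ\to J'\to I'$.

Let $\beta\in\mathcal L_{j-1}$ be contained in $I'$, and consider one of its $C_j$-components. If it lies in $D_j^*$, then it lies in $I$ and belongs to $\mathcal L_j^*$, so it maps to $J$. If it lies in $\Theta$ or $A_{j-1}$, it maps to $J'$ directly. Otherwise it lies in the deterministic part of an unused member of $\mathcal P_j$, and so it maps to $D^\circ$. Combining these maps gives $\beta\to J'$.

By induction, $F_{j-1}(J')=F_{j-1}(I')$. The deterministic parts of the unused pieces map to $D^\circ\subseteq I$, so removing them from $I'$ does not change this value. Therefore $G_j(J\oplus\Theta)=G_j(I\oplus\Theta)$ for every $\Theta$. Taking the signed sum defining $\Pi_{\sigma_j}$ gives $F_j(J)=F_j(I)$.

*From $\mathcal L_j^*$ to $\mathcal L_j$.* Let $I$ be a world of $D_j^+$, and let $J$ satisfy (8) for $\mathcal L_j$.

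Suppose first that $\chi_j(I\cap K_j)=1$. Then all small pieces of $I\cap K_j$ belong to $\sigma_j^+$. Put $\hat J=J\oplus(I\cap K_j)$, and let $\hat I=I\oplus Y_j^\circ$, viewed as a world of $D_j^*$. Since $Y_j^\circ=D^\circ$, we have $\hat I\equiv_{C_j}I$.

A member of $\mathcal L_j^*$ contained in $\hat I$ that has an anchored fact lies in $I$ and belongs to $\mathcal L_j$. Any other member contained in $\hat I$ lies in $I\cap K_j$ or in the copy of $Y_j^\circ$. In all cases it maps to $\hat J$. Control by $\mathcal L_j^*$ and Lemma 3.1(2) give
$$F_j(I)=F_j(\hat I)=F_j(\hat J)=F_j(J).$$

Now suppose that $\chi_j(I\cap K_j)=0$. Then $F_j(I)=0$, and $I$ contains a clause $N$ of $K_j$. The instance $\hat I=(K_j^\circ\cup N)\oplus Y_j$ is a world of $D_j^*$, and $F_j(\hat I)=0$.

Let $\hat J$ be the sum of $Y_j$ and all members of $\mathcal L_j^*$ contained in $K_j^\circ\cup N$. By control, $F_j(\hat J)=0$. If all these members had $\chi_j=1$, Lemma 3.1(2) would give $F_j(\hat J)=F_j(Y_j)\ne0$. So one of them, say $\beta$, has $\chi_j(\beta)=0$. Its keyed part is $N$ by minimality. Thus $\beta\in\mathcal L_j$ and $\beta\subseteq I$. It follows that $\beta\to J$, and hence $F_j(J)=0$. ∎

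### 5.3 Finding Common Key Elements

A *link* is a member of $\mathcal L_T$ with at least one keyed fact. The *incidence graph* has the links and the blocks of $D_T$ as vertices, and joins each link to the blocks it meets. Its connected components are called *cells*.

**Lemma 5.3.** *For every cell, some element outside $C_0$ occurs in the keys of all its blocks.*

*Proof.* For each link $\ell$, fix a history
$$\beta_0\supseteq\beta_1\supseteq\dots\supseteq\beta_T=\ell,\qquad\beta_j\in\mathcal L_j.$$
Call $\ell$ *$j$-anchored* if $\beta_j$ has a $C_j$-anchored fact, and *$j$-free* otherwise. For $j<T$, such a fact is absent from $\beta_{j+1}$, because $D_{j+1}^*$ is $C_j$-free. Since $|\beta_0|\le q$ and $\beta_T\ne\emptyset$, each link is $j$-anchored for at most $q$ values of $j$.

We will repeatedly use the following fact.

> **(∗)** Let $\Gamma$ be a connected subgraph of the incidence graph that contains a link, and suppose all its links are $i$-free. Then its blocks have a common key element $e\notin C_i$. If one of its links is $j$-anchored for some $j>i$, we can take $e\in C_j$.

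To see this, consider the keyed parts of the stage-$i$ ancestors of its links. They form a connected family of non-empty clauses of $K_j$. As $\sigma_j$ survives and covers $K_j$ at every stage, the same applies at stage $i$: the ancestors belong to $\mathcal L_i$ and are $C_i$-free, so the instance in question is $K_i$ and the signing is $\sigma_i$. There is no obstruction over $C_i$, so this family has a separator $e$. Under the additional assumption, one of its clauses contains a $C_j$-anchored fact. The key of that fact contains $e$, and so $e\in C_j$.

> **Claim.** Let $0\le t\le r+1$ and $g(t)\le j\le T$. Let $\Gamma$ be a connected induced subgraph containing a block and a $j$-anchored link. Suppose its blocks have at least $t$ common key elements outside $C_j$. Then there is an $i$ with $j-g(t)\le i<j$ for which all links of $\Gamma$ are $i$-free.

We use downward induction on $t$. For $t=r+1$, the hypothesis is impossible. Let $t\le r$. Choose a $j$-anchored link $\ell_0$ of $\Gamma$ and an adjacent block $b$ in $\Gamma$. Put $i_0=j$. Since $\ell_0$ is anchored at most $q$ times, it is $i_1$-free for some $i_1\in\{j-q,\dots,j-1\}$.

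Given $i_k$, delete the $i_k$-anchored links from $\Gamma$, and let $\Gamma_k$ be the component containing $b$. The construction will ensure that $\Gamma_k$ contains an $i_{k-1}$-anchored link $\ell_{k-1}$, as it does for $k=1$. By (∗), its blocks have a common key element
$$e_k\in C_{i_{k-1}}\setminus C_{i_k}.$$

If $\Gamma_k=\Gamma$, we stop with $i=i_k$. Otherwise some $i_k$-anchored link $\ell_k$ of $\Gamma$ is adjacent to $\Gamma_k$. The blocks of $\Gamma_k\cup\{\ell_k\}$ have $t+1$ common key elements outside $C_{i_k}$, namely $e_k$ and the $t$ given elements outside $C_j$. The induction hypothesis supplies $i_{k+1}$ with
$$i_k-g(t+1)\le i_{k+1}<i_k$$
at which all links of $\Gamma_k\cup\{\ell_k\}$ are free. Hence $\Gamma_{k+1}$ contains $\ell_k$, as required.

The induction hypothesis is applicable for every $k\le r$, since
$$i_k\ge j-q-(k-1)g(t+1)\ge g(t+1).$$
If we had not stopped by $k=r$, the key of $b$ would contain the distinct elements $e_1,\dots,e_{r+1}$. Thus we stop, at a stage $i\ge j-g(t)$. This proves the claim.

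Finally, consider a cell. If it has no links, it is a single block of the $C_0$-free instance $D_T$, and we are done. If all its links are $T$-free, apply (∗). Otherwise apply the claim with $t=0$ and $j=T$, followed by (∗). ∎

### 5.4 Combining the Cells

*Proof of Theorem 5.1.* It remains to evaluate (6). If $D_T$ has no blocks, this is immediate. Otherwise let $D^{(1)},\dots,D^{(n)}$ consist of $D^\circ$ together with the keyed facts of the respective cells. For a world $I$ of $D_T$, put $I_k=I\cap D^{(k)}$. Every member of $\mathcal L_T$ contained in $I$ lies in some $I_k$. Lemma 5.2 gives, with sums over $C_T$,
$$F_T(I)=F_T(I_1\oplus\dots\oplus I_n).$$

Regard $F_T$ as a function on the semilattice of $\equiv_{C_T}$-classes, which has bounded size. Let $\mathbb T_k$ be the set of classes of worlds of $D^{(k)}$, and let $\mu_k(\alpha)$ be the total weight of those in class $\alpha$. Then (6) equals
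$$\sum_{\alpha_1\in\mathbb T_1,\dots,\alpha_n\in\mathbb T_n}F_T(\alpha_1\vee\dots\vee\alpha_n)\prod_k\mu_k(\alpha_k).\tag{9}$$
We do not compute the vectors $\mu_k$ themselves. It is enough to find vectors that behave identically in (9).

By Observation 2.4, each $\mathbb T_k$ is computable in polynomial time. By dynamic programming, so is the set $\mathbb T_{-k}$ of joins obtained by choosing one class from every $\mathbb T_l$ with $l\ne k$. For each $\tau\in\mathbb T_{-k}$, we also obtain a representative $Y_\tau$ of bounded size that is contained in a sum of worlds of the other cells. Put
$$z_k(\tau)=\sum_{I\text{ world of }D^{(k)}}w(I)F_T(I\oplus Y_\tau).$$

By (7), this is a signed sum of values $Z(D^{(k)},w,A')$. Here $A'=Y_\tau\oplus\Theta$, with fresh elements outside $C_T$. It is consistent, has bounded size, and meets no block of $D^{(k)}$. Lemma 5.3 supplies a common key element $e\notin S$ for this cell. We compute these values recursively, with $S\cup\{e\}$ in place of $S$.

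Now solve the linear system
$$\sum_{\alpha\in\mathbb T_k}\nu_k(\alpha)F_T(\alpha\vee\tau)=z_k(\tau)\qquad(\tau\in\mathbb T_{-k}).$$
It has bounded size and is solvable, since $\mu_k$ is a solution. Replacing $\mu_k$ by any solution $\nu_k$ leaves (9) unchanged, whatever vectors on the sets $\mathbb T_l$ occupy the other positions. We may therefore replace all of them, one at a time. The resulting expression is evaluated by $n-1$ convolutions over the semilattice.

Each call performs polynomial work on numbers of polynomial length and makes polynomially many recursive calls. As the depth is at most $r$, the total time is polynomial. ∎

## 6 Proof of the Main Result

Let $\Sigma$ now be a set of FDs and $Q$ a UCQ over an ordinary schema. Membership of $\#\mathrm{Repairs}(\Sigma,Q)$ in $\#\mathrm{P}$ is immediate. Call $Q$ *$\Sigma$-satisfiable* if it holds in some database satisfying $\Sigma$. This is decidable, since it suffices to inspect databases no larger than a disjunct of $Q$.

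### Sets Without a Chain

**Lemma 6.1.** *If $Q$ is $\Sigma$-satisfiable and $\Sigma$ is not a chain set, then $\#\mathrm{Repairs}(\Sigma,Q)$ is $\#\mathrm{P}$-hard.*

*Proof.* Choose a relation $R$ whose FDs are not a chain set, and fix a database $I$ satisfying $\Sigma$ and $Q$. Let $X$ be the set of attributes of $R$ determined by the empty set. We reduce from the problem in Theorem 2.1.

Facts that differ on $X$ conflict. The number of repairs of a non-empty $R$-database is therefore the sum of the numbers for its classes of facts agreeing on $X$. Let $\mathbf{db}$ be one such class.

Rename its values injectively in each column, which preserves conflicts. In the columns of $X$, use the common values of the $R$-facts of $I$, if there are any. Elsewhere use fresh values. A fact of $\mathbf{db}$ and an $R$-fact of $I$ now agree exactly on $X$. They do not conflict, since $X$ is closed under the FDs. Thus the repairs of $I\cup\mathbf{db}$ are the unions of $I$ with repairs of $\mathbf{db}$, and they all satisfy $Q$. ∎

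### Chain Sets

Suppose $\Sigma$ is a chain set. The FDs of a relation $R$ can be written as $W_{2i-1}\to W_{2i}$ for $1\le i\le h$, where
$$W_1\subsetneq W_2\subsetneq\dots\subsetneq W_{2h}\subseteq W_{2h+1}$$
and $W_{2h+1}$ is the set of all attributes. To obtain this form, order the FDs by their left-hand sides and replace each right-hand side by the closure of the left. Discard an FD whose left-hand side lies in the preceding right-hand side, and otherwise add that right-hand side to its left-hand side. Finally discard trivial FDs. We allow $h=0$.

We define a choice schema by doing the following for each $R$. For $1\le k\le2h+1$, introduce a symbol $R_k$ with attributes $W_k$. It is deterministic for odd $k$, and keyed with key $W_{k-1}$ for even $k$. A fact $R_k(t)$ has *level* $k$. For $k>1$, its *parent* is $R_{k-1}(t[W_{k-1}])$.

A fact is *active* in $I$ if it and all its ancestors belong to $I$. Let $\operatorname{pad}(I)$ be the instance obtained by extending each active fact to an $R$-fact, using a separate fresh element for each missing entry.

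The property $\operatorname{pad}(I)\models Q$ is preserved by homomorphisms fixing the constants of $Q$. Whenever it holds, it is witnessed by boundedly many active facts and their ancestors. It is therefore expressed by a computable UCQ $Q_\Sigma$, namely the disjunction of the canonical queries of these witnesses.

**Lemma 6.2.** *For every chain set $\Sigma$, there are polynomial-time Turing reductions*
$$\#\mathrm{UniformWorlds}(Q_\Sigma)\le\#\mathrm{Repairs}(\Sigma,Q)\le\#\mathrm{Worlds}(Q_\Sigma).$$

*Proof.* We use the tree description of repairs from [3, 10]. Given $\mathbf{db}$, let $D(\mathbf{db})$ consist of all projections $R_k(t[W_k])$ of its facts. Under the parent relation this is a forest whose leaves correspond to the facts of $\mathbf{db}$. Two distinct leaves conflict exactly when they have a lowest common ancestor and its level is odd.

Consequently, a repair is obtained by taking all roots, one child of each reached non-leaf node of odd level, and all children of each reached node of even level. Let $n(v)$ count the resulting choices below $v$. It is $1$ at a leaf, the sum over the children at any other odd node, and the product over the children at an even node. The total number of repairs is the product over the roots.

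The blocks of $D(\mathbf{db})$ correspond to the sets of children of non-leaf odd nodes. Independently in each block, choose the fact $v$ with probability
$$\frac{n(v)}{n(\operatorname{parent}(v))}.\tag{10}$$
The active leaves of the resulting world $I$ form a uniformly random repair. Every active fact has an active leaf below it, so $\operatorname{pad}(I)$ is homomorphically equivalent to this repair. Using (10) as fact weights, with null weights $0$, gives the second reduction.

For the first reduction, let $(D,w)$ be uniformly weighted. A fact with an ancestor missing from $D$ is never active. Delete all such facts. All facts of a block have the same parent, so this removes entire blocks and changes the answer by a known positive factor. We may now assume that $D$ is closed under parents.

We extend $D$ by *dummy* nodes. A dummy child agrees with its parent on the parent's attributes and has fresh elements in the others. For each relation, proceed as follows.

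1. Consider each original node of odd level at most $2h-1$. If its children have block $b$, add $w(b)$ dummy children. If it has no children, add one.
2. For each odd $k$ with $3\le k\le2h-1$, let $\mathcal M_k$ be the multiset of the resulting numbers of children of all original level-$k$ nodes, together with one extra entry $1$.
3. For these $k$ in increasing order, give every node of level $k-1$ dummy children and grandchildren so that the numbers of children of its children form exactly $\mathcal M_k$.
4. Give each childless node of level $2h$ one dummy child.

Steps 1 and 3 are possible because the inclusions up to $W_{2h}$ are strict. The height is fixed, so the resulting forest has polynomial size. All its leaves have level $2h+1$, so it equals $D(\mathbf{db})$ for the database $\mathbf{db}$ given by its leaves.

By step 3 and induction from the leaves, the value $n(v)$ at an even node depends only on its relation and level. Hence (10) is uniform in every block. The restriction $I\cap D$ of the random world therefore has probability proportional to $w(I\cap D)$, with the dummy children representing the null choice.

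Finally, $\operatorname{pad}(I)$ and $\operatorname{pad}(I\cap D)$ are homomorphically equivalent. For the non-trivial direction, map the padded version of each active dummy node to the padded version of its nearest original ancestor. This is well defined because each fresh element occurs in only one column, and all dummy nodes containing it have the same nearest original ancestor.

The proportion of repairs of $\mathbf{db}$ that falsify $Q$ is thus the weighted proportion of worlds of $D$ that falsify $Q_\Sigma$. Both denominators are computable in polynomial time. ∎

### The Dichotomy

**Definition 6.3 (Safety).** The pair $(\Sigma,Q)$ is *safe* if either $Q$ is not $\Sigma$-satisfiable, or $\Sigma$ is a chain set and $Q_\Sigma$ has no obstruction over a set of size at most $\kappa(Q_\Sigma)$.

*Proof of Theorem 1.1.* If $Q$ is not $\Sigma$-satisfiable, the answer is always zero. Otherwise apply Theorem 5.1 and the second reduction of Lemma 6.2. ∎

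*Proof of Theorem 1.2.* The query is $\Sigma$-satisfiable. If $\Sigma$ is not a chain set, apply Lemma 6.1. Otherwise $Q_\Sigma$ has an obstruction, and we apply Theorem 4.1 and the first reduction of Lemma 6.2. ∎

*Proof of Corollary 1.3.* It remains to decide whether $Q_\Sigma$ has an obstruction over a set of size at most $\kappa(Q_\Sigma)$. By Observation 3.5, it suffices to consider total signings. Up to renaming, there are finitely many pairs $(C,\sigma)$ to inspect. Survival is decidable by Observation 2.4, since a witness can be taken to have bounded size.

Fix a surviving pair. If it has an obstruction, then the instance $H$ of Lemma 4.2 also carries one, because $U\cap V=\emptyset$. The successive copies in its construction, together with $C$, give a path decomposition of the labelled incidence graph of the facts and elements of $H$. Its width is computably bounded in terms of $Q_\Sigma$, the schema, and $|C|$.

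On such incidence graphs, monadic second-order logic can quantify over sets of facts. It can express that the graph encodes a $C$-free instance, that a set is a clause, that clauses are connected, and that a separator exists. Testing the connected components of the clauses suffices, since enlarging a family cannot create a separator. The existence of an obstruction for $(C,\sigma)$ is therefore decidable by Theorem 2.3. ∎
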